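# Packing measure of fractional Brownian motion and operator-scaling Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $\mathbb R^d$-valued operator-scaling Gaussian random field with stationary increments whose variogram is smooth away from the origin, and let $Q$ be the trace of its exponent. For $d<Q$ we prove that the local time $L$ at zero of the unit ball satisfies $\mathbb P(L\le x)\asymp x^\theta$ for some $\theta>1$, and that $\theta=Q/(Q-1)$ if $d=1$ and $Q\ge2$. We deduce that the packing measures of the level sets and of the graph are zero or infinite according to an integral test. For $d=Q$ we prove an integral test for the range and the graph. Together with Xiao's theorem in the transient case, this settles the existence of exact packing measure functions for fractional Brownian motion in all dimensions.

## 1. Introduction

A random field $X=\{X(t),t\in\mathbb R^N\}$ is operator-scaling with exponent $E$ if $X(r^E\,\cdot)$ has the law of $rX$ for every $r>0$. Gaussian fields of this kind with stationary increments were constructed by Biermé, Meerschaert and Scheffler [1]. Fractional Brownian motion of index $H$ is the basic example, with $E=H^{-1}\mathrm{Id}$. Li, Wang and Xiao [9] proved that these fields are strongly locally nondeterministic, and found their exact moduli of continuity and the dimensions of their ranges, graphs and level sets. At the end of their Section 3 they ask for the exact Hausdorff and packing measure functions of these sets. This paper concerns the packing measure.

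For Brownian motion the answer is classical. The range has an exact packing measure function when $d\ge3$ (Taylor and Tricot [18]). For the planar range (Le Gall and Taylor [8]), and for the zero set and the graph of the linear motion (Taylor [17], Rezakhanlou and Taylor [16]), the packing measure is zero or infinite according to an integral test. Fristedt and Taylor [3] treated general subordinators. All these proofs use independent increments.

For fractional Brownian motion from $\mathbb R^N$ to $\mathbb R^d$, Xiao [19, 20] found the exact packing measure function of the range and the graph when $N<Hd$. To our knowledge the case $N\ge Hd$ has remained open. Packing measure is governed by unusually small values of local times and sojourn times, and the usual moment estimates say little about these. Molchan [10] computed persistence exponents for real-valued fields. For $N=d=1$, Mönch [11] obtained the lower tail of the local time on one side of the origin; see also [12]. For packing measure one needs a full neighbourhood of the origin, with bounds that are sharp up to constants.

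Our main results are Theorems 4.1, 5.1 and 6.1. For fractional Brownian motion they say that the Euclidean $\phi$-packing measure of each set below is zero if the integral converges, and infinite if it diverges.

| Case | Set | Integral |
|---|---|---|
| $N>Hd$ | nonempty level set | $\int_0\big(\phi(r)/r^{N-Hd}\big)^\theta\,dr/r$ |
| $N>Hd$ | graph | $\int_0\big(\phi(r)/r^{N+(1-H)d}\big)^\theta\,dr/r$ |
| $N=Hd$ | range, graph | $\int_0\phi(r)\,r^{-d}(\log r)^{-2}\,dr/r$ |

In the last line $\phi(r)/r^d$ is assumed nonincreasing. The number $\theta$ is the lower tail exponent of the local time. It satisfies $1<\theta\le1+H/(N-Hd)$, and
$$\theta=\frac N{N-H}\qquad\text{if } d=1 \text{ and either } N\ge2 \text{ or } H\le\tfrac12 .$$
The range has positive Lebesgue measure when $N>Hd$, and points are polar when $N\le Hd$ [2]. Hence the table and [20] cover all three sets for all $N,d,H$.

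The main tool is a decoupling inequality for distant annuli (Theorem 3.3). Its error is multiplicative, so it applies to arbitrarily rare events. Adding a perturbation to gain independence is known as sprinkling (see Muirhead [14]). Here the perturbation lies in the Cameron–Martin space and can be removed afterwards. The strategy of proving estimates up to constants by cutting and gluing follows Lawler [7]. The link between small local times and avoidance exponents appears, for Brownian intersections, in Klenke and Mörters [5].

Some questions remain. We identify $\theta$ explicitly only when $d=1$ and $Q\ge 2$. For anisotropic fields we require a smooth variogram, and we measure the parameter space by the quasi-metric $\tau_E$ of [9] rather than by the Euclidean metric.

Section 2 collects preliminaries and Section 3 proves the decoupling inequality. Section 4 treats small values of the local time. Sections 5 and 6 prove the integral tests for $d<Q$ and $d=Q$, and Section 7 gives examples.

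We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure. The constants $c,C\in(0,\infty)$ may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Intervals of indices are intervals of $\mathbb Z$.

## 2. Preliminaries

Let $E$ be a real $N\times N$ matrix whose eigenvalues have real parts greater than $1$, and put $Q=\operatorname{trace}E$. Fix $\gamma\in(0,1)$ such that $\|r^E\|\le Cr^{1+\gamma}$ for $r\le1$. Let $\psi$ be continuous, even and positive off the origin, with $\psi(r^{E'}\xi)=r\psi(\xi)$.

Let $X=(X_1,\dots,X_d)$ have independent, continuous, centered Gaussian coordinates with $X(0)=0$ and
$$\mathbb E\big(X_i(s+t)-X_i(s)\big)^2=\sigma^2(t)=2\int_{\mathbb R^N}\frac{1-\cos\langle t,\xi\rangle}{\psi(\xi)^{2+Q}}\,d\xi .$$
This is the field of [1, 9]. Throughout the paper we assume:

**(S)** $\sigma^2$ is $C^\infty$ on $\mathbb R^N\setminus\{0\}$.

This holds whenever $\psi$ is $C^\infty$ off the origin. Indeed, a dyadic partition of unity in $\xi$ then gives $\sigma^2(t)=\sum_{k\in\mathbb Z}4^{-k}w(2^{kE}t)$, where $w(0)=0$, $\nabla w(0)=0$ and $\nabla w$ is a Schwartz function. The series can be differentiated term by term for $t\neq0$.

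Let $\tau=\tau_E$ be the radial part associated with $E$ [9, Section 2]. It is continuous and even, and
$$\tau(r^Et)=r\tau(t),\qquad \tau(s+t)\le C(\tau(s)+\tau(t)).$$
The set $\Sigma=\{\tau=1\}$ is the unit sphere of a norm, and $(r,u)\mapsto r^Eu$ is a homeomorphism of $(0,\infty)\times\Sigma$ onto $\mathbb R^N\setminus\{0\}$. Put $B(t,r)=\{s:\tau(s-t)<r\}$ and $B(r)=B(0,r)$. These balls have volume $Cr^Q$. Hence, for $r\le R$, any subset of a ball of radius $R$ is covered by $C(R/r)^Q$ balls of radius $r$ centered in that subset.

The variable
$$\omega(t,r)=1+r^{-1}\sup_{s\in B(t,r)}|X(s)-X(t)|$$
has Gaussian tails, and its law does not depend on $t$ or $r$.

By [9, Lemma 3.1 and Theorem 3.2], $\sigma\asymp\tau$ and
$$\operatorname{Var}\big(X_1(t_n)-X_1(t_0)\,\big|\,X_1(t_j)-X_1(t_0),\ j<n\big)\ge c\min_{0\le j<n}\tau(t_n-t_j)^2. \tag{2.1}$$
We use (2.1) as follows. Given distinct points $t_0,\dots,t_n$, grow a tree from $t_0$ by always attaching the remaining point nearest to the tree. Let $l_1,\dots,l_n$ be the $\tau$-lengths of its edges. The successive conditional variances are then at least $cl_1^2,\dots,cl_n^2$. The tree is a minimal spanning tree, so its shortest edge at $t_j$ has length $\delta_j=\min_{i\ne j}\tau(t_j-t_i)$. To bound an integral of a function of the $l_i$, we sum over labelled trees and take the edge vectors as variables.

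Let $(\mathcal H,\|\cdot\|)$ denote the Cameron–Martin space of $X_1$, or of $X$. The maps $S_kf(t)=2^{-k}f(2^{kE}t)$ preserve this norm and the law of $X$. For a finitely supported signed measure $\mu$, write $f(\mu)=\int f\,d\mu$. For scalar $f$, the norm $\|f\|$ is the best constant in
$$|f(\mu)|\le\|f\|\,(\operatorname{Var}X_1(\mu))^{1/2}. \tag{2.2}$$
Fix an integer $m_0\ge1+Q/2$. Since $\psi(\xi)\le C(1+|\xi|)$, Fourier inversion and the Cauchy–Schwarz inequality give
$$\|f\|\le C\|f\|_{W^{m_0,2}}\qquad\text{if } f(0)=0. \tag{2.3}$$

In particular, for a compact set $K\not\ni0$, some $f\in\mathcal H$ equals $1$ on $K$. Hence adding a constant to $X|_K$ gives an equivalent law. Also, by (2.2), for $t\in K$ the conditional variance of $X_1(t)$ given all increments within $K$ is at least $c_K>0$.

When $d<Q$ we put $\alpha=Q-d$.

**Lemma 2.1.** *Let $d<Q$. Almost surely there are Radon measures $L(a,\cdot)$, carried by $X^{-1}(a)$ and vaguely continuous in $a\in\mathbb R^d$, such that*
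$$\int F(t,X(t))\,dt=\iint F(t,a)\,L(a,dt)\,da$$
*for all Borel $F\ge0$. There is $\beta>0$ such that, for every $\varphi\in C_c(\mathbb R^N)$,*
$$\Lambda(\varphi)=\sup_{0<|a|\le1}|a|^{-\beta}|L(a,\varphi)-L(0,\varphi)|$$
*has finite mean.*

*Proof.* This is the standard Fourier argument [4, 15]. Take $0<\beta'<\min(1,\alpha/2)$ and $n$ even. The $n$th moment of $L(a,\varphi)-L(a',\varphi)$ is at most
$$C|a-a'|^{n\beta'}\int_{(\operatorname{supp}\varphi)^n}\int\prod_j|u_j|^{\beta'}e^{-V/2}\,du\,dt,\qquad V=\operatorname{Var}\sum_j\langle u_j,X(t_j)\rangle .$$
With $t_0=0$, (2.1) gives $V\ge c|u_j|^2\delta_j^2$ for each $j$. The inner integral is therefore at most
$$C\prod_j\delta_j^{-\beta'}\int e^{-V/4}du\le C\prod_il_i^{-d-2\beta'},$$
which is integrable. Kolmogorov's criterion gives a continuous version and the bound on $\Lambda$, for any $\beta<\beta'$. Applying this to a countable dense family of functions $\varphi$ yields the measures. ∎

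The continuous family is unique. Its restriction to an open set is therefore a function of the path on that set, and it transforms pathwise under translations and scaling. In particular,
$$L_{S_kX}(a,\varphi)=2^{-k\alpha}L(2^ka,\varphi\circ2^{-kE}).$$
Scaling also shows that $L(0,\{0\})=0$ a.s.

A *gauge* is a positive, continuous, nondecreasing function $\phi$ on $(0,1]$ with $\phi(0+)=0$ and $\phi(2r)\le C\phi(r)$. In a quasi-metric space define
$$\mathcal P_0^\phi(F)=\lim_{\delta\to0}\ \sup\sum_i\phi(r_i),\qquad \mathcal P^\phi(F)=\inf\Big\{\sum_j\mathcal P_0^\phi(F_j):F\subset\bigcup_jF_j\Big\}.$$
The supremum is over families of disjoint balls with centers in $F$ and radii $r_i\le\delta$.

We use $\tau$ on $\mathbb R^N$ and the Euclidean metric on $\mathbb R^d$. For the graph $\operatorname{Gr}X(U)=\{(t,X(t)):t\in U\}$ we fix $b>1$ and use $\max(\tau(t)^b,|x|)$. Equivalent quasi-metrics give comparable measures. For fractional Brownian motion $\tau(t)\asymp|t|^H$, so $b=1/H$ corresponds to the Euclidean metric.

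The next lemma is one half of the density theorem of [18].

**Lemma 2.2.** *Let $\nu$ be a Radon measure and $F$ a Borel set with $\nu(F)>0$. If $\liminf_{r\to0}\nu(B(x,r))/\phi(r)=0$ for $\nu$-a.e. $x\in F$, then $\mathcal P^\phi(F)=\infty$.*

*Proof.* Let $F'$ be any set of points at which the lower limit vanishes, and let $C_0$ be the dilation constant in Vitali's covering lemma. Each $x\in F'$ admits arbitrarily small $r$ with $\nu(B(x,C_0r))\le\varepsilon\phi(r)$. The covering lemma gives $\nu^*(F')\le\varepsilon\mathcal P_0^\phi(F')$ for every $\varepsilon>0$. Thus $\mathcal P_0^\phi(F')=\infty$ whenever $\nu^*(F')>0$. ∎

## 3. Decoupling of operator-scaling Gaussian fields

In this section we show that distant annuli become independent, up to constant factors, once a Cameron–Martin noise is added near their ends.

Let $A_k=\{2^{k-1}<\tau<2^{k+1}\}$. Choose a nonnegative $\rho\in C_c^\infty(A_0)$ such that the functions $\rho_k=\rho\circ2^{-kE}$ sum to $1$ off the origin. For an interval $J$ that is bounded above, let $\mathcal F_J$ be the $\sigma$-field generated by the path on $A_J=\bigcup_{k\in J}A_k$.

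Let $\eta_k$, $k\in\mathbb Z$, be $\mathbb R^d$-valued centered stationary Gaussian fields, independent of each other and of $X$. Their coordinates are independent, with spectral density $\varepsilon_0(1+|\xi|^2)^{-m_0-N}$. Put $Z_k=S_{-k}(\rho\eta_k)$. By (2.3), $\mathbb E\|Z_k\|^2$ is finite, and it does not depend on $k$. Let $q_k(\mu)$ be the variance of one coordinate of $Z_k(\mu)$.

For a summable sequence $v\ge0$ put
$$Z^v=\sum_k\sqrt{v_k}\,Z_k,\qquad X^v=X+Z^v,$$
and let $\mathbb P_v$ be the law of $X^v$. We regard events as sets of paths. Since $\mathbb P_v\ll\mathbb P$, null sets of $\mathbb P$ can be ignored.

Define $e^i_k=2^{-\gamma|k-i|}$ and $e^J=e^{\min J}+e^{\max J}$, omitting the first term if $J$ is unbounded below. We write
$$\bar{\mathbb P}_J=\mathbb P_{e^J}.$$
Shifting $J$ by $k$ corresponds to applying $S_k$. Finally, fix $\varepsilon_0$ so that $\mathbb E\|Z^{e^0}\|^2\le1/32$.

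**Lemma 3.1.** *If $k-j$ is large enough, then for all finitely supported $\mu,\nu$,*
$$|\operatorname{Cov}(X_1(\rho_j\mu),X_1(\rho_k\nu))|\le C2^{-\gamma(k-j)}\sqrt{q_j(\mu)q_k(\nu)}. \tag{3.1}$$
*If $F$ depends on the path on $\{\tau\le r\}$ and $F'$ on the path on $\{\tau\ge R\}$, then*
$$|\operatorname{Cov}(F,F')|\le C(r/R)^\gamma\,(\mathbb EF^2\,\mathbb EF'^2)^{1/2}. \tag{3.2}$$

*Proof.* Put $n=k-j$. Let $\mu'$ be the image of $2^j\rho_j\mu$ under $2^{-jE}$, and $\nu'$ the image of $2^k\rho_k\nu$ under $2^{-kE}$. Both are carried by $\operatorname{supp}\rho$. The covariance equals $\iint R_n\,d\mu'\,d\nu'$, where
$$R_n(s,t)=2^{n-1}\big[4^{-n}\sigma^2(s)+\sigma^2(t)-\sigma^2(t-2^{-nE}s)\big].$$
By (S), for large $n$ the function $R_n$ and each of its derivatives is $O(2^{-\gamma n})$ on $A_0\times A_0$. After multiplication by a fixed cutoff equal to $1$ on $(\operatorname{supp}\rho)^2$, its Fourier transform is bounded by
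$$C2^{-\gamma n}(1+|\xi|^2)^{-m_0-N}(1+|\xi'|^2)^{-m_0-N}.$$
Since $q_j(\mu)=\varepsilon_0\int|\widehat{\mu'}|^2(1+|\xi|^2)^{-m_0-N}d\xi$, Fourier inversion and Cauchy–Schwarz give (3.1).

By (2.2), $q_j(\mu)\le C\operatorname{Var}X_1(\mu)$. Summing (3.1) over $j$ and $k$ proves (3.2) for linear $F,F'$ when $R/r$ is large, and otherwise (3.2) is trivial. The general case follows from the Kolmogorov–Rozanov theorem [6]: the maximal correlation of two jointly Gaussian families equals the supremum of the correlations of their linear combinations. ∎

By (3.2), the germ $\sigma$-field of $X$ at the origin is trivial.

For centered Gaussian fields on a set $T$, with independent identically distributed coordinates, write $Y\preceq Y'$ if $\operatorname{Var}Y_1(\mu)\le\operatorname{Var}Y_1'(\mu)$ for all $\mu$ carried by $T$.

**Lemma 3.2.** *Let $\Gamma$ be any event.*

*(i) For $f\in\mathcal H$,*
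$$\mathbb P(X+f\in\Gamma)^2\le e^{\|f\|^2}\,\mathbb P(X\in\Gamma)\,\mathbb P(X+2f\in\Gamma). \tag{3.3}$$

*(ii) If $X\preceq Y\preceq Y'\preceq X^w$ on $T$, then $\mathbb P(Y\in\Gamma)\le\exp(\frac12\mathbb E\|Z^w\|^2)\,\mathbb P(Y'\in\Gamma)$.*

*(iii) If $v$ is a sum of at most eight sequences $e^i$, then*
$$\mathbb P(\Gamma)\le2\mathbb P_v(\Gamma),\qquad \mathbb P_v(\Gamma)^2\le2\,\mathbb P(\Gamma)\,\mathbb P_{4v}(\Gamma). \tag{3.4}$$

*Proof.* Part (i) follows from the Cameron–Martin formula and Cauchy–Schwarz.

For (ii), write $Z^w=\sum\xi_if_i$ with independent standard normal $\xi_i$ and $\sum\|f_i\|^2=\mathbb E\|Z^w\|^2$. The covariance form of $Y'$ minus that of $Y$ lies between $0$ and $\sum f_i\otimes f_i$. It therefore equals $\sum f_j'\otimes f_j'$ on $T$, where $f_j'=\sum_i\Theta_{ji}f_i$ for a contraction $\Theta$ of $\ell^2$. Thus $Y'$ has the law of $Y+Z$, with $Z$ symmetric, independent of $Y$, and $\mathbb E\|Z\|^2\le\mathbb E\|Z^w\|^2$.

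Because $X\preceq Y$, the Cameron–Martin norm of $f|_T$ for $Y$ is at most $\|f\|$. Hence
$$\mathbb P(Y+f\in\Gamma)+\mathbb P(Y-f\in\Gamma)\ge2e^{-\|f\|^2/2}\,\mathbb P(Y\in\Gamma).$$
Average over $f=Z$ and apply Jensen's inequality.

In (iii), $\mathbb E\|Z^v\|^2\le1/4$, so the first inequality follows from (ii). Moreover $\mathbb Ee^{\|Z^v\|^2}\le(1-2\mathbb E\|Z^v\|^2)^{-1/2}\le2$. For the second inequality, take square roots in (3.3), average over $f=Z^v$ and apply Cauchy–Schwarz. ∎

In particular $\bar{\mathbb P}_J(\Gamma)\le(2\mathbb P(\Gamma))^{1/2}$. We use this below without further comment.

**Theorem 3.3.** *There are an integer $g\ge4$ and a constant $C$ with the following property. Let $J_1,\dots,J_m$ be intervals at mutual distances at least $g$, and let $\Gamma_i\in\mathcal F_{J_i}$.*

*(i) Let $v$ be zero, or a sum of at most $32$ sequences $e^k$ with each $k$ at distance at least $g$ from $\bigcup J_i$. Then*
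$$\mathbb P_v\Big(\bigcap_i\Gamma_i\Big)\le C^m\prod_i\bar{\mathbb P}_{J_i}(\Gamma_i). \tag{3.5}$$

*(ii) If $m=2$ and $v=2e^{J_1}+2e^{J_2}$, then*
$$\bar{\mathbb P}_{J_1}(\Gamma_1)\,\bar{\mathbb P}_{J_2}(\Gamma_2)\le C\,\mathbb P_v(\Gamma_1\cap\Gamma_2). \tag{3.6}$$

*Proof.* Let $Y$ be the field on $T=\bigcup A_{J_i}$ whose restrictions to the sets $A_{J_i}$ are independent, with laws $\bar{\mathbb P}_{J_i}$. Let $J_i^+$ be $J_i$ enlarged by one index at each end. Put $w_j=e^{J_i}_j$ for $j\in J_i^+$, and $w_j=0$ elsewhere. If $\mu=\sum\mu_i$ with $\mu_i$ carried by $A_{J_i}$, then $q_j(\mu)=0$ for $j\notin\bigcup J_i^+$, and
$$\operatorname{Var}Y_1(\mu)=\sum_i\operatorname{Var}X_1(\mu_i)+\sum_jw_jq_j(\mu).$$

For $j\in J_i^+$, the sum of $2^{-\gamma|j-k|}$ over all $k$ at distance at least $g-1$ from $J_i$ is at most $C2^{-\gamma g}w_j$. By (3.1) and $2\sqrt{q_jq_k}\le q_j+q_k$,
$$\Big|\operatorname{Var}X_1(\mu)-\sum_i\operatorname{Var}X_1(\mu_i)\Big|\le C2^{-\gamma g}\sum_jw_jq_j(\mu).$$
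In case (i) we also have $v_j\le C2^{-\gamma g}w_j$ on $\bigcup J_i^+$.

For large $g$ it follows that $X^{w/2}\preceq Y\preceq X^{2w}$ on $T$. In case (i) this gives $X\preceq X^v\preceq Y\preceq X^{2w}$, with $\sum w_j\le Cm$. In case (ii) it gives $X\preceq Y\preceq X^v$. Both claims follow from Lemma 3.2(ii). ∎

## 4. Small values of the local time

Throughout this section $d<Q$.

**Theorem 4.1.** *There is $\zeta\in(\alpha,\alpha+1]$ such that, with $\theta=\zeta/\alpha$, for $0<r,x\le1/2$,*
$$\mathbb P\big(X(t)\ne0\text{ whenever }r\le\tau(t)\le1\big)\asymp r^\zeta,\qquad \mathbb P\big(L(0,B(1))\le x\big)\asymp x^\theta .$$
*If $d=1$ and $Q\ge2$, then $\zeta=Q$ and $\theta=Q/(Q-1)$.*

The condition $Q\ge2$ is automatic when $N\ge2$.

We first define $\zeta$. Put $\ell_k(a)=2^{-k\alpha}L(2^ka,\rho_k)$ and, for $\delta\ge0$,
$$G_J^\delta=\bigcap_{k\in J}\Big\{\min_{|a|\le\delta}\ell_k(a)\le\delta\Big\}\in\mathcal F_J,\qquad \bar p_n(\delta)=\bar{\mathbb P}_{[1,n]}(G^\delta_{[1,n]}).$$
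Write $G_J=G_J^0$, $\bar p_n=\bar p_n(0)$ and $p_n=\mathbb P(G_{[1,n]})$. By (3.4), $p_n\le2\bar p_n$.

Applying (3.5) to $[g+1,g+n]$ and $[2g+n+1,2g+n+m]$ gives
$$\bar p_{n+m+3g}(\delta)\le C_1\bar p_n(\delta)\bar p_m(\delta),$$
with $C_1$ independent of $\delta$. By Fekete's lemma,
$$\lambda(\delta):=\lim_n\bar p_n(\delta)^{1/n}=\inf_n\big(C_1\bar p_n(\delta)\big)^{1/(n+3g)}. \tag{4.1}$$
Define $\zeta\in[0,\infty]$ by $\lambda=\lambda(0)=2^{-\zeta}$. As $\delta\downarrow0$ we have $G_J^\delta\downarrow G_J$, so (4.1) gives $\lambda(\delta)\downarrow\lambda$.

Let $F_n$ be the event that some $a$ with $|a|\le1$ satisfies $L(a,\rho_k)\le1$ for all $k\in[1,n]$. For each $\delta>0$ there is $k_0>g$, independent of $n$, such that $F_n\subset G^\delta_{[k_0,n-g]}$. Hence (3.5) shows that
$$\bar{\mathbb P}_{[1,n]}(F_n)\le C_z2^{-nz}\qquad(n\ge1) \tag{4.2}$$
for every $z<\zeta$. We will improve this to $z=\zeta$.

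Let $\Delta(t,r,R)$ be the event that some level $a$ satisfies
$$|a-X(t)|\le r\,\omega(t,r)\quad\text{and}\quad L(a,B(t,R))\le r^\alpha .$$

**Lemma 4.2.** *Suppose that (4.2) holds for some $z\ge0$. Then, for $0<r\le R$,*
$$\mathbb E\big[\omega(t,r)^d;\Delta(t,r,R)\big]\le C(r/R)^z. \tag{4.3}$$
*If $B(t,R)$ lies in a compact set $K\not\ni0$, then for every $a$,*
$$\mathbb P\big(a\in X(B(t,r)),\ L(a,B(t,R))\le r^\alpha\big)\le C_K\,r^d(r/R)^z. \tag{4.4}$$

*Proof.* For (4.3) we may take $t=0$, $r=1$ and $R=2^n$. On $\Delta\cap\{2^j\le\omega<2^{j+1}\}$ we have $S_{j+g}X\in F_{n-j-g-1}$. By (3.5) for $(-\infty,0]$ and $[j+g+1,n-1]$, this event has probability at most
$$C\,\mathbb P(\omega\ge2^j)^{1/2}\,2^{-(n-j)z}.$$
The bound is trivial if the second interval is empty. Multiply by $2^{(j+1)d}$ and sum over $j\ge0$, using the Gaussian tails of $\omega$.

The event in (4.4) implies $\Delta$ and $|X(t)-a|\le r\omega$. Both $\Delta$ and $\omega$ depend only on increments within $K$. Given these increments, $X(t)$ has a density bounded by $C_K$. So (4.4) follows from (4.3). ∎

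**Lemma 4.3.** *We have $\zeta\le\alpha+1$.*

*Proof.* Let $x_*=\max_{1\le\tau\le2}X_1$ and $W=X(\{\tau\le1\})\cap\{x:x_1>x_*\}$. A Cameron–Martin shift by a bump function shows that $W$ is nonempty with positive probability. In that case $|W|>0$, because the occupation measure is absolutely continuous. Let $Y$ be the $(d-1)$-dimensional volume of the projection of $W$ along the first axis (counting measure if $d=1$). Then $\mathbb EY>0$.

On each line parallel to that axis which meets $W$, take the open segment of length $r$ just above the top point of $W$. These segments form a set of volume $rY$. Its points lie within $r$ of $X(\{\tau\le1\})$ and outside $X(B(2))$.

Fix $R$ such that $B(t,R)\subset B(2)$ whenever $\tau(t)\le1$, and cover $\{\tau\le1\}$ by $Cr^{-Q}$ balls $B(t_i,r)$. Each point of the segments is within $r\omega(t_i,r)$ of $X(t_i)$ for some $i$ such that $\Delta(t_i,r,R)$ occurs. By (4.3), $r\,\mathbb EY\le Cr^{d-Q+z}$ for small $r$ and $0\le z<\zeta$. Hence every such $z$ is at most $\alpha+1$. ∎

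In particular $\lambda>0$. Put $u_n=\bar p_n/\lambda^n$ and $U_n=\max_{k\le n}u_k$. By (4.1), $u_n\ge c$ and $U_n^{1/n}\to1$.

If $(u_n)$ is bounded, let $\mathcal N$ be the set of all $n>2g$. Otherwise let $\mathcal N$ be the set of $n>2g$ with $u_n=U_n$. In either case $\mathcal N$ is infinite and
$$\bar p_{n-j}\le C\bar p_n\qquad(n\in\mathcal N,\ 0\le j\le2g). \tag{4.5}$$

Let $n\in\mathcal N$. By (3.4) and (3.5),
$$\bar p_n^2\le2p_n\,\mathbb P_{4e^{[1,n]}}(G_{[g+1,n-g]})\le Cp_n\bar p_{n-2g}.$$
We can also apply (3.5) to $(-\infty,1]$ and $[g+1,n]$. Together with (4.5), these two steps give
$$p_n\ge c\bar p_n,\qquad \mathbb P(\Gamma\cap G_{[1,n]})\le C\,\mathbb P(\Gamma)^{1/2}\,\bar p_n\quad\text{for }\Gamma\in\mathcal F_{(-\infty,1]}. \tag{4.6}$$
On $G_{[1,n]}$ we have $L(0,B(2^n))=L(0,B(2))$. Taking $\Gamma=\{L(0,B(2))>K_0\}$ with a large constant $K_0$, we obtain
$$\mathbb P\big(G_{[1,n]},\ L(0,B(2^n))\le K_0\big)\ge c\lambda^n\qquad(n\in\mathcal N). \tag{4.7}$$

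**Lemma 4.4.** *We have $\zeta>\alpha$. There is $\varepsilon_1>0$ such that, if $K\not\ni0$ is compact and $K'$ is a compact subset of its interior, then*
$$\mathbb P\big(a\in X(K'),\ L(a,K)\le x\big)\le Cx^{\varepsilon_1}. \tag{4.8}$$
*For every fixed $a$, almost surely $\operatorname{supp}L(a,\cdot)=X^{-1}(a)$.*

*Proof.* Take a ball $D$ with $D\subset B(t,1)$ for all $t\in D$. By stationarity of the increments and the occupation formula,
$$|D|\,\mathbb E\frac1{L(0,B(1))}\le\mathbb E\int_D\frac{dt}{L(X(t),D)}=\mathbb E\,|\{a:L(a,D)>0\}|\le\mathbb E|X(D)|<\infty .$$
Thus $\mathbb P(L(0,B(1))\le x)=o(x)$. By (4.7) and scaling, $\lambda^n=o(2^{-n\alpha})$ along $\mathcal N$. Hence $\zeta>\alpha$.

Fix $z\in(\alpha,\zeta)$ and a small $R$, and cover $K'$ by $Cr^{-Q}$ balls of radius $r=x^{1/\alpha}$. Summing (4.4) gives (4.8) with $\varepsilon_1=z/\alpha-1$. Letting $x\to0$ for countably many pairs $K',K$ proves the last assertion away from the origin. At the origin it follows from $L(0,B(r))>0$ a.s. ∎

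**Lemma 4.5.** *The sequence $(u_n)$ is bounded. Consequently $p_n\asymp\bar p_n\asymp\lambda^n$, and (4.7) holds for all $n>2g$.*

*Proof.* We show that
$$\bar p_{2n}\ge c\,\bar p_n^2\qquad(n\in\mathcal N). \tag{4.9}$$
Suppose this holds and $(u_n)$ is unbounded. Then $U_{2n}\ge cU_n^2$ for all large $n$. Starting from an $n$ with $cU_n\ge2$, we get $cU_{2^in}\ge2^{2^i}$, which contradicts $U_n^{1/n}\to1$.

*Step 1: choosing a homotopy class.* By Lemma 4.4, on $G_J$ the path has a.s. no zero in $\{2^{\min J}\le\tau\le2^{\max J}\}$. The maps $S_kX:\Sigma\to\mathbb R^d\setminus\{0\}$, $k\in J$, then lie in one homotopy class. Let $G_{J,\kappa}\in\mathcal F_J$ be the part of $G_J$ on which this class is $\kappa$.

The classes are disjoint open subsets of the separable space $C(\Sigma,\mathbb R^d)$, so they can be enumerated. The probability that $S_1X|_\Sigma$ lies in a class of index greater than $i$ tends to $0$ as $i\to\infty$. By (4.6), a fixed finite set of classes carries at least half of the probability of $G_{[1,n]}$. So for each $n\in\mathcal N$ there is $\kappa$ with
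$$\mathbb P(G_{[1,n],\kappa})\ge c\bar p_n .$$

*Step 2: two annuli.* Put $J_1=[1-n,0]$, $J_2=[g,g+n-1]$, $\Gamma=G_{J_1,\kappa}\cap G_{J_2,\kappa}$ and $v=2e^{J_1}+2e^{J_2}$. By (3.4) and (3.6), $\mathbb P_v(\Gamma)\ge c\bar p_n^2$. If we remove $g$ indices from both ends of $J_1$ and $J_2$, then (3.5) and (4.5) give $\mathbb P_{4v}(\Gamma)\le C\bar p_n^2$. The second inequality in (3.4) now yields
$$\mathbb P(\Gamma)\ge c\bar p_n^2 .$$

*Step 3: closing the gap.* Let $D=\{1\le\tau\le2^g\}$. Choose $f_1,f_2,\ldots\in C_c^\infty(\{1<\tau<2^g\},\mathbb R^d)$, uniformly dense among the continuous maps on $D$ that vanish on $\partial D$. Let $O_i$ be the event that $X+f_i$ has no zero in $D$.

On $\Gamma$, a homotopy between the two boundary maps gives a zero-free continuous map on $D$ that agrees with $X$ on $\partial D$. Hence $\Gamma\subset\bigcup_iO_i$. The event $O'_I=\bigcup_iO_i\setminus\bigcup_{i\le I}O_i$ belongs to $\mathcal F_{[0,g]}$, and its probability tends to $0$ as $I\to\infty$. By (3.5) for $[1-n,-g]$, $[0,g]$ and $[2g,g+n-1]$, and by (4.5),
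$$\mathbb P(\Gamma\cap O'_I)\le C\,\mathbb P(O'_I)^{1/2}\,\bar p_n^2 .$$
Fix a large $I$, independent of $n$. Then $\mathbb P(\Gamma\cap O_i)\ge c\bar p_n^2$ for some $i\le I$.

Let $W$ be the set of paths with no zero in $\{2^{1-n}\le\tau\le2^{g+n-1}\}$. We have shown that $\mathbb P(X+f_i\in W)\ge c\bar p_n^2$. Since $f_i$ vanishes outside $D$,
$$\mathbb P(X+2f_i\in W)\le\mathbb P\big(G_{[2-n,-1]}\cap G_{[g+1,g+n-2]}\big)\le C\bar p_n^2 .$$
By (3.3), $\mathbb P(W)\ge c\bar p_n^2$. Finally $W\subset G_{[2-n,g+n-2]}$, so $\mathbb P(W)\le p_{2n}\le2\bar p_{2n}$. This proves (4.9). ∎

**Lemma 4.6.** *Inequality (4.2) holds with $z=\zeta$. Hence so do (4.3) and (4.4).*

*Proof.* Put $\tilde\rho_k=\rho_{k-1}+\rho_k+\rho_{k+1}$ and
$$D_k=\{\ell_k(0)>0\}\cap\Big\{\min_{|a|\le1}L(a,\tilde\rho_k)\le3\Big\}\in\mathcal F_{[k-1,k+1]}.$$
On $D_k$ the path $S_kX$ has a zero in $\operatorname{supp}\rho$. For this rescaled path, either $\Lambda(\tilde\rho_0)>2^{k\beta/2}$, or the local time at $0$ of $\overline{A_0}$ is at most $3\cdot2^{-k\alpha}+2^{-k\beta/2}$. By Lemma 2.1 and (4.8), there is $\varepsilon_2>0$ such that
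$$\bar{\mathbb P}_{[k-1,k+1]}(D_k)\le C2^{-\varepsilon_2k}\qquad(k\ge1).$$

Let $I=[g+2,n-g-1]$. On $F_n$, choose a maximal subset $\mathcal K$ of $\{k\in I:\ell_k(0)>0\}$ with mutual distances at least $g+2$. Then $D_k$ occurs for every $k\in\mathcal K$, and $G_J$ occurs for every component $J$ of
$$I\setminus\bigcup_{k\in\mathcal K}[k-g-1,k+g+1].$$
There are at most $\#\mathcal K+1$ components, of total length at least $n-(2g+3)(\#\mathcal K+1)$. The components and the intervals $[k-1,k+1]$, $k\in\mathcal K$, are at distance at least $g$ from each other and from $1$ and $n$. By (3.5) and Lemma 4.5,
$$\bar{\mathbb P}_{[1,n]}(F_n)\le\sum_{\mathcal K}C^{\#\mathcal K+1}\lambda^n\prod_{k\in\mathcal K}2^{-\varepsilon_2k}\le C\lambda^n\prod_{k\ge1}\big(1+C2^{-\varepsilon_2k}\big).$$
The infinite product converges. ∎

*Proof of Theorem 4.1.* Up to a null set,
$$G_{[1,n]}\subset\{X\ne0\text{ on }2\le\tau\le2^n\}\subset G_{[2,n-1]} .$$
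So the first estimate follows from Lemma 4.5 and scaling. The lower bound in the second estimate follows from (4.7). The upper bound follows from Lemma 4.6, since $\{L(0,B(1))\le r^\alpha\}\subset\Delta(0,r,1)$.

Now let $d=1$ and $Q\ge2$. By Lemma 4.3, $\zeta\le Q$. For the converse we count maxima, in the spirit of [10]. Put $\pi(R)=\mathbb P(X<0\text{ on }1\le\tau\le R)$. Choose $c$ so that any two points of $B(cR)$ are at distance at most $R$. Consider the set of $t\in B(cR)$ such that $X(t+s)<X(t)$ whenever $1\le\tau(s)\le R$. Any two of its points are at distance less than $1$, so its volume is at most $|B(1)|$. Taking expectations gives $\pi(R)\le CR^{-Q}$.

If $N\ge2$, the annulus is connected, so it is free of zeros with probability $2\pi(R)$. If $N=1$, then $X$ is a fractional Brownian motion of index $1/Q\le1/2$, and $\operatorname{Cov}(X(s),X(-t))\ge0$ for $s,t>0$. By Slepian's inequality, each of the four possible sign patterns has probability at most $\pi(R)$. In both cases $\zeta\ge Q$. ∎

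These estimates also give a multiparameter form of Ray's theorem on the positivity of Brownian local time.

**Corollary 4.7.** *Let $d=1$ and $N\ge2$. Almost surely, $L(a,U)>0$ for every connected open set $U$ and every $a$ with $\inf_UX<a<\sup_UX$.*

*Proof.* Let $T_R=\{t:L(X(t),B(t,R))=0\}$. Cover a bounded set by $Cr^{-Q}$ balls $B(t_i,r)$, with $r$ small. If $T_R$ meets $B(t_i,r)$, then $\Delta(t_i,r,cR)$ occurs. Since $\zeta=Q$, the expected number of such $i$ stays bounded as $r\to0$. By Fatou's lemma $T_R$ is locally finite, so $\bigcup_jT_{1/j}$ is countable.

If $L(a,U)=0$, then $X^{-1}(a)\cap U$ lies in this countable set. Its complement in $U$ is connected, so $X-a$ does not change sign in $U$. ∎

## 5. Packing measure of level sets and graphs

**Theorem 5.1.** *Let $d<Q$, let $\theta$ be as in Theorem 4.1, and let $\phi$ be a gauge.*

*(i) Fix $a\in\mathbb R^d$. If*
$$\int_0^1\Big(\frac{\phi(r)}{r^{\alpha}}\Big)^\theta\frac{dr}r<\infty,$$
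*then $\mathcal P^\phi(X^{-1}(a))=0$ a.s. Otherwise, a.s. $\mathcal P^\phi(X^{-1}(a)\cap U)=\infty$ for every open set $U$ that meets $X^{-1}(a)$.*

*(ii) If*
$$\int_0^1\Big(\frac{\phi(r)}{r^{d+\alpha/b}}\Big)^\theta\frac{dr}r<\infty,$$
*then $\mathcal P^\phi(\operatorname{Gr}X(\mathbb R^N))=0$ a.s. Otherwise, a.s. $\mathcal P^\phi(\operatorname{Gr}X(U))=\infty$ for every nonempty open set $U$.*

The divergent cases rest on the following lemma.

**Lemma 5.2.** *Let $h_n>0$, $\sum h_n^\theta=\infty$ and $\varepsilon>0$. Almost surely there are infinitely many $n$ such that $h_n\ge n^{-2}$ and $L(0,B(2^{-n}))\le\varepsilon h_n2^{-n\alpha}$.*

*Proof.* Discard the indices with $h_n<n^{-2}$. The series still diverges. Let $m_n$ be the least integer greater than $2g$ with $K_02^{-m_n\alpha}\le\varepsilon h_n$. Put $J_n=[1-n-m_n,-n]$ and
$$\Gamma_n=G_{J_n}\cap\big\{L(0,B(2^{-n}))\le K_02^{-(n+m_n)\alpha}\big\}.$$
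By Lemma 4.5 and scaling, $\mathbb P(\Gamma_n)\asymp\lambda^{m_n}\asymp\min(1,h_n)^\theta$. Hence $\sum\mathbb P(\Gamma_n)=\infty$.

Let $n<n'$. Either $J_n$ and $J_{n'}$ are at distance at least $g$, or $J_n$ contains the possibly empty interval $[g-n',-n]$. In both cases (3.5) gives
$$\mathbb P(\Gamma_n\cap\Gamma_{n'})\le C\lambda^{m_{n'}}\big(\lambda^{m_n}+\lambda^{n'-n}\big).$$
By the Kochen–Stone lemma, $\limsup\Gamma_n$ has positive probability. It is a germ event, so its probability is $1$. ∎

*Proof of Theorem 5.1.* (i) Put $h_n=2^{n\alpha}\phi(2^{-n})$. The integral converges if and only if $\sum h_n^\theta<\infty$.

*Divergent case.* By Lemma 5.2, stationarity of the increments and Fubini's theorem, a.s.
$$\liminf_n\frac{L(X(t),B(t,2^{-n}))}{\phi(2^{-n})}=0\quad\text{for Lebesgue-a.e. }t .$$
By the occupation formula, for a.e. $a$ it is almost sure that this holds for $L(a,\cdot)$-a.e. $t$. On compact sets avoiding the origin, adding a constant to $X$ gives an equivalent law. So the statement holds for every fixed $a$. If $U$ meets $X^{-1}(a)$, then $L(a,U\setminus\{0\})>0$ by Lemma 4.4, and Lemma 2.2 applies.

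*Convergent case.* As in [18], we split a packing into heavy and light balls. Fix $\varepsilon>0$ and sets $K',K$ as in Lemma 4.4. A ball $B(t,s)$ with $t\in X^{-1}(a)\cap K'$ is *light* if $\varepsilon L(a,B(t,s))<\phi(s)$. It has *generation* $n$ if $2^{-n}\le s<2^{1-n}$. In a packing by small balls, those that are not light contribute at most $\varepsilon L(a,K)$.

For generation $n$ put
$$R=c2^{-n},\qquad r=C_\varepsilon2^{-n}h_n^{1/\alpha}, \tag{5.1}$$
with $c$ small and $C_\varepsilon$ large. Since $h_n\to0$, we have $r\le R$ for large $n$. Cover $K'$ by $Cr^{-Q}$ balls $B(t_i,r)$.

A light ball of generation $n$ centered in $B(t_i,r)$ contains $B(t_i,R)$. Hence a packing has at most one such ball for each $i$, and its existence implies the event in (4.4) at $t_i$. The light balls of generation $n$ in any packing therefore contribute at most a random variable $W_n$ with
$$\mathbb EW_n\le C\phi(2^{-n})\,r^{d-Q}(r/R)^\zeta\le C'_\varepsilon h_n^\theta .$$
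Thus $\sum W_n<\infty$ a.s., and $\mathcal P_0^\phi(X^{-1}(a)\cap K')\le\varepsilon L(a,K)$. Let $\varepsilon\to0$, and exhaust $\mathbb R^N\setminus\{0\}$ by sets $K'$. The single point $0$ has measure zero.

(ii) Let $\nu$ be the image of Lebesgue measure under $t\mapsto(t,X(t))$. The ball of radius $s^b$ about $(t,X(t))$ is $B(t,s)\times\{x:|x-X(t)|<s^b\}$. Its $\nu$-measure is
$$\int_{|a-X(t)|<s^b}L(a,B(t,s))\,da. \tag{5.2}$$
Put $h_n=2^{n(\alpha+bd)}\phi(2^{-nb})$. Again the integral converges if and only if $\sum h_n^\theta<\infty$.

*Divergent case.* Take $\varphi\in C_c(B(1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(1/2)$. Let $\Lambda_n$ be the variable $\Lambda(\varphi)$ for the path $S_{-n}X$. For $|a|\le2^{-nb}$,
$$L(a,B(2^{-n-1}))\le L(0,B(2^{-n}))+2^{-n\alpha}\,2^{-n(b-1)\beta}\Lambda_n .$$
By the Borel–Cantelli lemma, the last term is a.s. $o(n^{-2}2^{-n\alpha})$. Lemma 5.2 and (5.2) now show that the lower $\phi$-density of $\nu$ at $(0,0)$ vanishes. By stationarity of the increments and Fubini's theorem it vanishes $\nu$-a.e., and Lemma 2.2 applies.

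*Convergent case.* Work over a bounded parameter set. Call a ball of radius $s^b$ light if $\varepsilon$ times its $\nu$-measure is less than $\phi(s^b)$, and define its generation from $s$. Use (5.1) with $h_n$ replaced by $\max(h_n,n^{-2})$. Then $s^b\le r\le R$ for large $n$.

By (5.2), a light ball of generation $n$ centered over $B(t_i,r)$ implies $\Delta(t_i,r,R)$. The time factors of all such balls contain $t_i$, so in a packing their space factors are disjoint. These factors lie within $r\omega(t_i,r)$ of $X(t_i)$, so there are at most $C(2^{nb}r\omega(t_i,r))^d$ of them. By (4.3), the contribution of generation $n$ is bounded by a variable $W_n$ with
$$\mathbb EW_n\le C\phi(2^{-nb})\,2^{nbd}\,r^{d-Q}(r/R)^\zeta\le C'_\varepsilon\max(h_n,n^{-2})^\theta .$$
We conclude as in (i). ∎

## 6. The critical dimension

Throughout this section $d=Q$.

**Theorem 6.1.** *Let $\phi$ be a gauge such that $\phi(r)/r^d$ is nonincreasing. Almost surely, for every nonempty open set $U$, the measures $\mathcal P^\phi(X(U))$ and $\mathcal P^\phi(\operatorname{Gr}X(U))$ are both zero or both infinite, according as*
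$$\int_0^{1/2}\frac{\phi(r)}{r^{d}(\log r)^2}\,\frac{dr}r$$
*converges or diverges.*

The proof uses two lemmas. Let $F^{(r)}$ be the open $r$-neighbourhood of $F\subset\mathbb R^d$. Put $V(R)=R^{-d}\,\mathbb E|X(B(R))^{(1)}|$ and $V_n=V(2^n)$. By scaling and covering,
$$\mathbb E|X(B(t,s))^{(r)}|=s^dV(s/r),\qquad V(R')\le CV(R)\quad(R'\ge R). \tag{6.1}$$

**Lemma 6.2.** *We have $V_n\le C/n$ for $n\ge1$.*

*Proof.* We show that, for a large constant $K$, no large $n$ satisfies both
$$V_n\ge K/n\quad\text{and}\quad V_{4n}\ge V_n/4. \tag{6.2}$$
It then follows that $4nV_{4n}\le\max(nV_n,CK)$ for large $n$, which with (6.1) proves the lemma.

Assume (6.2), with $K\ge1$. Then $V_k\asymp V_n$ for $n\le k\le4n$. The constants below depend on neither $K$ nor $n$.

*Step 1.* We claim that, for large $n$,
$$\mathbb P\big(x\in X(A_k)^{(1)}\big)\ge cV_n\qquad(2n\le k\le3n,\ |x|\le2^{2n}). \tag{6.3}$$
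Fix a ball $D$ of dyadic radius with closure in $A_0$, and put $\pi(y)=\mathbb P(y\in X(D)^{(2^{-k})})$. By (6.1), $\int\pi\asymp V_n$.

Cover $D$ by $C2^{nd}$ balls $B(t_i,2^{-n})$, and put $T_i=X(B(t_i,2^{-n}))^{(2^{-k})}$. The variable $2^{nd}|T_i|$ has mean $V_{k-n}\le CV_n$ and is at most $C\omega(t_i,2^{-n})^d$. If $T_i$ contains a point $y$ with $|y|>K_1+1$, then $|X(t_i)|>K_1$ or $\omega(t_i,2^{-n})>2^n$. Apply (3.2) to the field $X(t_i+\cdot)-X(t_i)$, whose value at $-t_i$ is $-X(t_i)$. This gives
$$\int_{|y|>K_1+1}\pi(y)\,dy\le CV_n\sup_{t\in D}\mathbb P(|X(t)|>K_1)+C2^{-\gamma n}.$$
Hence, for a large constant $K_1$, the integral of $\pi$ over $\{|y|\le K_1+1\}$ is at least $cV_n$.

For such $y$ and for $|x|\le1$, apply (3.3) with a shift equal to $x-y$ on $D$. It gives $\pi(y)^2\le C\pi(x)\pi(2y-x)$. Integrating in $y$ and using Cauchy–Schwarz, we get $V_n^2\le C\pi(x)V_n$. By scaling, this proves (6.3).

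*Step 2.* Let $\Xi(x)$ be the number of $k\in[2n,3n]$ with $x\in X(A_k)^{(1)}$. For $|x|\le2^{2n}$, (6.3) gives $\mathbb E\,\Xi(x)\ge cK$, and (3.2) gives $\operatorname{Var}\Xi(x)\le C\,\mathbb E\,\Xi(x)$. By Chebyshev's inequality, $\mathbb E(1+\Xi(x))^{-1}\le C/K$.

The set $T=X(B(2^n))^{(1)}$ lies in $\{|x|\le n2^n\}$ unless $\omega(0,2^n)>n$. Another application of (3.2) therefore gives
$$2^{-nd}\,\mathbb E\int_T\frac{dx}{1+\Xi(x)}\le\frac{CV_n}K+Cn^d2^{-\gamma n}. \tag{6.4}$$

*Step 3.* Take a maximal $2^n$-separated set $\{t_i\}$ in $B(2^{4n})$. It has at most $C2^{3nd}$ points. Now let $T_i=X(B(t_i,2^n))^{(1)}$, and define $\Xi_i$ from the annuli $t_i+A_k$. Since $|\Sigma|=0$, all but $o(2^{3nd})$ indices satisfy $B(t_i,2^{3n+1})\subset B(2^{4n})$.

For such an $i$, the balls $B(t_j,2^n)$ cover the annuli $t_i+A_k$, $2n\le k\le3n$, and each ball meets a bounded number of them. So every $x\in T_i$ belongs to at least $c(1+\Xi_i(x))$ of the sets $T_j$. Since
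$$\Big|\bigcup_iT_i\Big|=\sum_i\int_{T_i}\frac{dx}{\#\{j:x\in T_j\}},$$
(6.4) gives $V_{4n}\le(C/K+o(1))V_n$. This contradicts (6.2) when $K$ and $n$ are large. ∎

Let $\vartheta$ be uniform on $[0,1]^d$ and independent of $X$, and let $\mu$ be the occupation measure of $X+\vartheta$ on $B(1)$. Let $I_n(x)$ be the dyadic cube of side $2^{-n}$ containing $x$. Put
$$M_n(x)=2^{nd}\mu(I_n(x)),\qquad \nabla_n(x)=\max_{e\in\{-1,0,1\}^d}|M_n(x+2^{-n}e)-M_n(x)| .$$
Then $|M_n-M_{n-1}|\le\nabla_n$. Let $\mathbb M$ be the product of $\mathbb P$ and Lebesgue measure in $x$.

**Lemma 6.3.** *For $n\ge1$, $\mathbb M[M_n^2]\le Cn$ and $\mathbb M[\nabla_n^4]\le Cn$.*

*Proof.* Averaging over $\vartheta$ and scaling give
$$\mathbb M[M_n^2]\le C2^{-nd}\int_{B(2^n)^2}(1+\tau(t-s))^{-d}\,ds\,dt\le Cn .$$
For the second bound fix $e$, and put $f=1_{[0,1)^d+e}-1_{[0,1)^d}$. In the same way, the fourth moment of the corresponding difference equals
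$$2^{-nd}\int_{B(2^n)^4}\Psi(t)\,dt,\qquad \Psi(t)=\int p_t(x)\prod_{j=0}^3f(x_j)\,dx .$$
Here $p_t(x)$ is the density of $(X(t_j)-X(t_0))_{1\le j\le3}$ at $(x_j-x_0)_{1\le j\le3}$. It is unchanged if another of the four points is taken as base point.

Write $p_t=c_te^{-\mathcal E/2}$, where $\mathcal E$ is a nonnegative quadratic form. The coefficient of $|x_j|^2$ in $\mathcal E$ is the inverse of a conditional variance, so it is at most $C\delta_j^{-2}$ by (2.1). Hence the gradient of $p_t$ in $x_j$ is bounded by $C\delta_j^{-1}c_te^{-\mathcal E/4}$. Up to a constant, $c_te^{-\mathcal E/4}$ is the corresponding density for $\sqrt2X$.

The function $-f$ is the derivative in direction $e$ of the bounded, compactly supported function $\int_0^11_{[0,1)^d}(x-ue)\,du$. Integrating by parts in $x_j$ when $\delta_j>1$, we obtain for each $j$
$$|\Psi(t)|\le\frac C{1+\delta_j}\,\mathbb P\Big(\max_i|X(t_i)-X(t_0)|\le C\Big)\le\frac C{1+\delta_j}\prod_{i=1}^3(1+l_i)^{-d}.$$

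The spanning tree has two leaves, attached by different edges, and at a leaf $\delta_j$ is the length of its edge. Take the geometric mean of the bounds for these two leaves. Two edges then carry the integrable factor $(1+l)^{-d-1/2}$. The third edge contributes $Cn$ to the integral, and the base point contributes $C2^{nd}$. ∎

*Proof of Theorem 6.1.* The sequence $h_n=2^{nd}\phi(2^{-n})$ is nondecreasing, and the integral converges if and only if $\sum h_n/n^2<\infty$. A packing of the range lifts to a packing of the graph. By scaling and stationarity of the increments, it suffices to take $U=B(1)$ and to treat the graph in the convergent case and the range in the divergent case.

*Convergent case.* Fix $b'\in(1,b)$ and put $n_i=\lfloor b'^{\,i}\rfloor$. Cover $B(1)$ by $Cs^{-d}$ balls $B(t_j,s)$, where $s=2^{-n_{i+1}/b}$. In a packing of the graph, consider the balls with radii in $(2^{-n_{i+1}},2^{-n_i}]$. Those centered over $B(t_j,s)$ have $t_j$ in their time factors. Their space factors are therefore disjoint, and they lie in $X(B(t_j,s))^{(2^{-n_i})}$. So the balls with these radii contribute at most
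$$W_i=Ch_{n_{i+1}}\sum_j\big|X(B(t_j,s))^{(2^{-n_i})}\big| .$$
By (6.1) and Lemma 6.2, for large $i$,
$$\mathbb EW_i\le Ch_{n_{i+1}}V(2^{n_i-n_{i+1}/b})\le Ch_{n_{i+1}}/n_{i+1}.$$
This is summable, so $\mathcal P_0^\phi(\operatorname{Gr}X(B(1)))=0$ a.s.

*Divergent case.* By the convergent case, adding $r^d(2+\log_2(1/r))^{9/10}$ to $\phi$ does not change the packing measure of the range. So we may assume $h_n\ge n^{9/10}$.

Let $\mathbb Q$ be the finite measure given by $\mathbb Q[F]=\mathbb E\int F(x)\,\mu(dx)$. If $F\ge0$ depends on $x$ only through $I_n(x)$, then $\mathbb Q[F]=\mathbb M[M_nF]$.

Fix $\varepsilon>0$ and $n_0\ge1$. Put $y_n=\varepsilon h_n$ and $T=\min\{n\ge n_0:M_n\le y_n\}$. By Lemma 6.2, the support of $\mu$ has Lebesgue measure zero. Hence $T<\infty$ holds $\mathbb M$-a.e. We claim that it also holds $\mathbb Q$-a.e.

Suppose that $q=\mathbb Q(T=\infty)>0$. For $n\ge n_0$, Lemma 6.3 gives
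$$q\le\mathbb M[M_n;T>n]\le\big(Cn\,\mathbb M(T>n)\big)^{1/2}.$$
Thus $\mathbb M(T>n)\ge c/n$, and
$$\mathbb M[y_{T-1};T>n_0]\ge\sum_{n>n_0}(y_n-y_{n-1})\,\mathbb M(T>n)=\infty .$$
On the other hand, if $T=n>n_0$, then $M_{n-1}>y_{n-1}$, so one of $M_n$ and $\nabla_n$ is at least $y_{n-1}/2$. Therefore
$$\mathbb M[y_{T-1};T>n_0]\le2\,\mathbb Q(T<\infty)+16\sum_{n>n_0}y_{n-1}^{-3}\,\mathbb M[\nabla_n^4]<\infty .$$
This contradiction proves the claim. Since $n_0$ is arbitrary, $\mathbb Q$-a.e. we have $M_n\le y_n$ infinitely often.

Finally,
$$\mathbb Q(M_n\le y_n<\nabla_n)\le y_n\,\mathbb M(\nabla_n>y_n)\le Cn\,y_n^{-3},$$
which is summable. So $\mathbb Q$-a.e. there are infinitely many $n$ with both $M_n\le y_n$ and $\nabla_n\le y_n$. For these $n$, the ball of radius $2^{-n}$ about $x$ has $\mu$-measure at most $2\cdot3^d\varepsilon\,\phi(2^{-n})$. Let $\varepsilon\to0$ and apply Lemma 2.2. ∎

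## 7. Examples

**Example 7.1.** For fractional Brownian motion $\sigma^2(t)=|t|^{2H}$, so (S) holds and $Q=N/H$. Since $\tau(t)\asymp|t|^H$, a Euclidean gauge $\phi(r)$ on $\mathbb R^N$ corresponds to the gauge $\phi(r^{1/H})$ for $\tau$. With $b=1/H$, Theorems 5.1 and 6.1 give the table in Section 1. For linear Brownian motion $\theta=2$, as in [16, 17]. For planar Brownian motion, Theorem 6.1 gives the test of [8].

For Lévy's real-valued Brownian field on $\mathbb R^2$ we get $\theta=4/3$. With $\phi(r)=r^{3/2}(\log(e/r))^{-p}$ near zero, a nonempty level set has Euclidean packing measure zero if $p>3/4$, and infinite if $p\le3/4$.

**Example 7.2.** The stationary pinned string of Mueller and Tribe [13] solves the linear stochastic heat equation in one space dimension. Up to constants it has $\psi(\xi)=(\xi_1^2+\xi_2^4)^{1/8}$ and $E=\operatorname{diag}(4,2)$. Thus $Q=6$ and $\tau(t,x)\asymp|t|^{1/4}+|x|^{1/2}$. For $d=1$, the test for level sets is
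$$\int_0\big(\phi(r)/r^5\big)^{6/5}\,\frac{dr}r .$$
For $d=6$, Theorem 6.1 determines the Euclidean packing measure of the range.

**Example 7.3.** Every exponent $E$ admits a field satisfying (S). Take $\psi(\xi)=\int_0^\infty w(r^{-E'}\xi)\,dr$, where $w\in C_c^\infty(\mathbb R^N\setminus\{0\})$ is even, nonnegative and positive on the unit sphere. For the $2\times2$ Jordan block with eigenvalue $a>1$ studied in [9, Example 6.2], and $d=1$, we obtain $\theta=2a/(2a-1)$.
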